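# Inverting Context Adaptive BWTs with a Single Radix Sort

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giancarlo, Manzini, Restivo, Rosone and Sciortino generalized the Burrows-Wheeler Transform (BWT) by letting the alphabet ordering depend on the common prefix of the rotations being compared. They proved that all these transformations can be inverted and searched in quadratic time, and that linear time suffices when the orderings are local. Their inversion is built on their search algorithm. We give a direct proof: inversion is one radix sort in which each output column is used as the next input column. It needs neither pattern search nor rank queries. For a string of length $n$ over $\sigma$ symbols, it lowers the time from $O(\sigma n^2)$ to $O(n^2+\sigma n)$ and the working space from $O(\sigma n)$ to $O(n+\sigma)$. We also give short proofs of the search theorem, with less space, and of the linear time bounds for local orderings of every fixed order.

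## 1 Introduction

The transformation of Burrows and Wheeler [4] sorts the cyclic rotations of a string and keeps the last symbol of each. Designed for data compression, it became a basic tool of text indexing because of three properties: **1**) both the transformation and its inverse take linear time, **2**) its output can be compressed to the high order entropy of the input [5], **3**) the occurrences of a pattern can be counted on the output in time linear in the pattern length [6].

Giancarlo et al. [8], extending [9], studied which of these properties survive when the alphabet ordering may change with the context. For the resulting *context adaptive BWTs*, efficient construction and property **2** were already known from [5]. The main result of [8] supplies inversion and search, in quadratic time for the whole class and in linear time for the subclass based on *local orderings*.

Their proof of invertibility goes through pattern search. It attaches a vector of $\sigma+1$ integers to every factor of a pattern and computes these vectors, by rank queries, in a triangular table. It then decodes the text by extending the table one diagonal at a time, locating the text's row after each extension.

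In this paper we show that inversion needs none of this. Rotate every row of the sorted matrix one step to the right. Sorting the new matrix gives back the old one, and a left-to-right radix sort produces column $j$ of its output after reading only $j$ columns of its input. But column $j$ of the output is column $j+1$ of the input. Once started on the transformed string, the sort therefore supplies its own data.

Section 3 gives this argument and then treats search separately. Section 4 deals with local orderings, for which the same sort finishes early. The bounds are as follows, where $p$ is the pattern length and $k$ is the fixed number of context symbols on which a local ordering depends.

| Task | Time and space in [8] | Time and space here |
|---|---|---|
| Inversion (Theorem 2) | $O(\sigma n^2)$, $O(\sigma n)$ | $O(n^2+\sigma n)$, $O(n+\sigma)$ |
| Search (Theorem 4) | $O(\sigma p^2)$, $O(\sigma p)$ | $O(\sigma p^2)$, $O(p+\sigma)$ |
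| Local inversion (Theorem 6) | $O(\sigma^{k+1}+n)$, $O(\sigma^{k+1})$ | the same |
| Local search, after $O(\sigma^{k+1})$ preprocessing (Theorem 6) | $O(p)$, $O(\sigma^{k+1}+p)$ | the same |

The further results of [8] on search under $\pm$ orderings, the $r$-index and run minimization are not treated here.

## 2 Notation and background

Let $\Sigma$ be an alphabet of $\sigma\ge2$ symbols, encoded as $1,\dots,\sigma$. We write $x[i,j]$ for the factor $x[i]\cdots x[j]$ and $\epsilon$ for the empty string. Throughout, $s$ is a *primitive* string of length $n$, meaning that its $n$ cyclic rotations are distinct. No end-of-string symbol is required. We work on a word RAM. Working space is counted in words and excludes the input and the output.

For a string $L$, let $\mathrm{rank}_a(L,i)$ be the number of occurrences of $a$ in $L[1,i]$. As in [8], Theorems 4 and 6 assume that rank queries and access to $L$ take constant time; see [2] for compressed representations with this property.

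### 2.1 Known inversion methods

The right-rotated matrix goes back to Burrows and Wheeler [4]. It underlies the textbook inversion that prepends the last column and sorts, $n$ times over. Bird and Mu [3] derive the inverse BWT from this column-by-column reconstruction, and outline extensions to the variants of Schindler and of Chapin and Tate. This reconstruction is the closest ancestor of our proof. Carried out literally, it stores $n^2$ symbols and takes cubic time. Cubic time is also the bound given in [7] for orderings that depend on the context length.

For the standard order the matrix can be avoided, because one permutation performs all $n$ sorts. Kufleitner [10, Lemma 3] proves this in the form of our equation (2). For context adaptive orderings the permutation must be corrected as new columns appear. Our observation is that these corrections are the successive passes of one radix sort, run breadth first as in [1].

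For search and for local orderings we keep the combinatorial observations of [8], namely (3), (4) and the order preservation in Lemma 5. We prove them again and shorten the steps from them to the theorems.

## 3 Context adaptive BWTs

Suppose that an ordering $\pi_x$ of $\Sigma$ is given for every string $x$. For distinct strings $u,v$ of equal length, with longest common prefix $x$, write $u\prec v$ if $u[|x|+1]$ precedes $v[|x|+1]$ in $\pi_x$. This is the left-to-right order on a level of the trie in which the children of each node $x$ are arranged by $\pi_x$. It is therefore a total order, and a sorted list stays sorted when its strings are truncated to a common length.

Let $M$ be the matrix whose rows $M_1\prec\dots\prec M_n$ are the rotations of $s$. Its last column $L$ is the *context adaptive BWT* of $s$. Let $I$ be the index with $M_I=s$.

Let $M'$ be the matrix with rows $M'_r=L[r]\,M_r[1,n-1]$. Rotating to the right permutes the rotations of $s$, so:

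> $(*)$ The rows of $M'$ are a permutation of the rows of $M$. Column $1$ of $M'$ is $L$, and column $j+1$ of $M'$ is column $j$ of $M$.

As in [8], the orderings are part of the input, and reading one costs $O(\sigma)$ time. Theorem 2 needs less: it suffices that $\pi_x$ can be obtained in $O(n+\sigma)$ time once $x$ has been written out.

### 3.1 Inverting the transformation

We radix sort the rows of $M'$ from left to right. We keep one column $C$ and a list $\psi=(\psi(1),\dots,\psi(n))$ of row indices, divided into consecutive *blocks*. At the start of round $j$, the rows $M'_r$ listed in a block share their first $j-1$ symbols. We call this prefix the *context* of the block.

```
C ← L;  ψ ← (1, …, n), as a single block
for j = 1, …, n:
    for each block, with context x:
        sort its entries r by the key C[r], in the order π_x
        cut it wherever the key changes
    C ← (C[ψ(1)], …, C[ψ(n)])
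    output C[I]
```

**Lemma 1.** *After round $j$, the array $C$ is column $j$ of $M$, and*

$$M'_{\psi(i)}[1,j]=M_i[1,j]\qquad\text{for all } i. \tag{1}$$

*The blocks are the maximal intervals on which this prefix is constant.*

*Proof.* We use induction on $j$. At the start of round $j$, the array $C$ is column $j$ of $M'$, by $(*)$. The round therefore refines the order by prefixes of length $j-1$ to the order by prefixes of length $j$, with one block for each distinct prefix. As $i$ varies, both sides of (1) are now sorted lists, and by $(*)$ they list the same multiset. Hence they are equal. Comparing their $j$-th symbols gives $C[\psi(i)]=M_i[j]$, so the update turns $C$ into column $j$ of $M$. ∎

**Theorem 2.** *Given $L$, $I$ and the orderings, the string $s$ can be recovered in $O(n^2+\sigma n)$ time and $O(n+\sigma)$ working space.*

*Proof.* By Lemma 1, round $j$ outputs $M_I[j]=s[j]$.

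The contexts need not be stored. After round $j$, equation (1) gives $M_i[1,t]=L[\psi(i)]\,M_{\psi(i)}[1,t-1]$ for all $i$ and $1\le t\le j$. Iterating,

$$M_i[1,j]=L[\psi(i)]\,L[\psi^2(i)]\cdots L[\psi^j(i)]. \tag{2}$$

Thus any context needed in the next round can be spelled in $O(n)$ time from a copy of the current $\psi$.

A block whose keys are all equal is left alone. For any other block we spell its context, fetch the ordering and apply counting sort, in $O(n+\sigma)$ time. This increases the number of blocks, so it happens at most $n-1$ times in the whole run. The remaining work is $O(n)$ per round. We store a constant number of arrays, each of length at most $n$ or $\sigma$. ∎

For $\sigma=O(n)$ the bounds are $O(n^2)$ time and $O(n)$ space. In [8], bounds independent of $\sigma$ are obtained for $\pm$ orderings, where every $\pi_x$ is one fixed ordering or its reverse.

**Example 3.** Take $s=aabaaabac$, the running example of [8]. Let $\pi_\epsilon=(b,a,c)$, $\pi_a=(c,a,b)$, $\pi_{aa}=(b,a,c)$, and $\pi_x=(a,b,c)$ otherwise. Then $L=aabcabaaa$ and $I=4$. The first five rounds are shown below, with blocks in brackets. After them $\psi$ no longer changes.

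| Round | $\psi$ | $C$ | Output |
|---|---|---|---|
| 1 | `[3 6] [1 2 5 7 8 9] [4]` | `bbaaaaaac` | $a$ |
| 2 | `[3 6] [9] [5 7 8] [1 2] [4]` | `aacaaabba` | $a$ |
| 3 | `[6] [3] [9] [7 8] [5] [1 2] [4]` | `acabbaaaa` | $b$ |
| 4 | `[6] [3] [9] [7 8] [5] [1] [2] [4]` | `aaaaabacb` | $a$ |
| 5 | `[6] [3] [9] [7] [8] [5] [1] [2] [4]` | `babacaaaa` | $a$ |

### 3.2 Counting pattern occurrences

The indices of the rows of $M$ prefixed by $y$ form a possibly empty interval $R[y]=(b_y,e_y]$, the *range* of $y$. Let $|y|<n$. By the definition of $\prec$,

$$R[y]\text{ consists of the ranges }R[yc],\ c\in\Sigma,\text{ in the order }\pi_y. \tag{3}$$

Moreover, $M'_r$ is prefixed by $ay$ exactly when $r\in R[y]$ and $L[r]=a$. So by $(*)$,

$$|R[ay]|=\mathrm{rank}_a(L,e_y)-\mathrm{rank}_a(L,b_y). \tag{4}$$

**Theorem 4.** *Given the orderings and constant time rank queries on $L$, the range of a pattern $x$ of length $p$ can be computed in $O(\sigma p^2)$ time and $O(p+\sigma)$ space.*

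*Proof.* Assume $p\le n$, since otherwise the range is empty. We read $x$ from left to right and maintain the ranges of all suffixes of the part $u$ read so far, starting with $R[\epsilon]=(0,n]$.

To append a symbol $d$, visit the suffixes $y$ of $u$ from shortest to longest, carrying the $\sigma$ sizes $|R[yc]|$. For $y=\epsilon$ these are the symbol counts of $L$. At each $y$, use (3) to cut $R[y]$ into the ranges $R[yc]$, and keep $R[yd]$. If $ay$ is the next suffix, (4) turns these ranges into the sizes $|R[ayc]|$.

Each of the $O(p^2)$ visits takes $O(\sigma)$ time, and only $O(p+\sigma)$ ranges are held at any moment. ∎

## 4 Local orderings

Fix $k\ge0$. The orderings are *local of order $k$* if $\pi_x$ depends only on the last $k$ symbols of $x$, or on all of $x$ when $|x|<k$. Equivalently, $\pi_{ax}=\pi_x$ for every symbol $a$ whenever $|x|\ge k$. Only contexts shorter than $n$ affect $M$, so we may assume $k<n$.

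For these orderings a stable radix sort of $M'$ moves nothing after round $k+1$. The next lemma proves this and gives the final position of each row. For $a\in\Sigma$ and $z\in\Sigma^k$, put

$$D[az]=b_{az}-\mathrm{rank}_a(L,b_z).$$

**Lemma 5.** *Suppose the orderings are local of order $k$. If $M_r$ starts with $z\in\Sigma^k$ and ends with $a$, then $M'_r$ is row $D[az]+\mathrm{rank}_a(L,r)$ of $M$.*

*Proof.* Two rows of $M'$ prefixed by $az$ have the form $M'_q=axc\cdots$ and $M'_t=axd\cdots$, with $c\ne d$ and $|x|\ge k$. Then $M_q=xc\cdots$ and $M_t=xd\cdots$. Since $\pi_{ax}=\pi_x$, we have $M'_q\prec M'_t$ exactly when $q<t$. So the rows prefixed by $az$ are already in sorted order in $M'$. Among them, $M'_r$ is number $\mathrm{rank}_a(L,r)-\mathrm{rank}_a(L,b_z)$, and in $M$ they start at row $b_{az}+1$. ∎

For $k=0$ this is the usual LF-map. The usual inversion [4] and backward search [6] now apply, with $D$ as the table of offsets.

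**Theorem 6.** *Suppose the orderings are local of fixed order $k$, and $L$ supports rank and access in constant time. After $O(\sigma^{k+1})$ preprocessing time, the range of a pattern of length $p$ can be computed in $O(p)$ time. Given $I$, the string $s$ can be recovered in $O(\sigma^{k+1}+n)$ time. Both tasks use $O(\sigma^{k+1})$ working space.*

*Proof.* Tabulate $R[y]$ for all $|y|\le k+1$ by increasing length, taking sizes from (4) and positions from (3). Then tabulate $D$. Each entry costs constant time, and there are $O(\sigma^{k+1})$ entries.

To search, look up the range of the last $\min(p,k)$ symbols of the pattern. Prepend the other symbols one at a time, stopping if the range becomes empty. If $y$ starts with $z\in\Sigma^k$, then Lemma 5, applied to the rows $r\in R[y]$ with $L[r]=a$, gives

$$R[ay]=\bigl(D[az]+\mathrm{rank}_a(L,b_y),\ D[az]+\mathrm{rank}_a(L,e_y)\bigr].$$

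Each step takes constant time.

To invert, set $r=I$ and scan the table for the $z\in\Sigma^k$ with $I\in R[z]$. Then repeat $n$ times

$$a\leftarrow L[r],\qquad r\leftarrow D[az]+\mathrm{rank}_a(L,r),\qquad z\leftarrow(az)[1,k].$$

By Lemma 5, each of these constant time steps replaces the current row by its right rotation, and $z$ remains its prefix of length $k$. The successive symbols $a$ therefore spell $s$ from right to left. ∎

## 5 Conclusions and future directions

A context adaptive BWT is invertible because the first $j$ columns of a sorted matrix depend only on the first $j$ columns of the unsorted one. One radix sort turns this fact into a quadratic time inversion in linear space. For local orderings the sort is complete after $k+1$ rounds, which accounts for the linear time bounds.

At most $n-1$ blocks are ever cut, yet the algorithm scans every block in every round. A natural next step is to visit only the blocks that split. It would also be interesting to know which other families of orderings allow search in time linear in the pattern length.
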